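\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}

\title{The residue formula for the 2-matrix model\\ correlation functions: a proof by division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Eynard--Orantin residue formula for the non-mixed correlation functions of the formal 2-matrix model. One induction, whose main tool is division by a polynomial of degree one, covers every genus, number of points and choice of filling fractions. It also establishes the analytic continuation and the location of the poles, and allows branch points of any order. Both diagrammatic representations follow by expanding a product. The cubic one needs an ordering condition that is missing from its original statement.
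\end{abstract}

\section{Introduction}

This article gives a short proof of a theorem of Eynard and Orantin \cite{EO}: each non-mixed correlation function of the formal 2-matrix model is, at every order of its topological expansion, a sum of residues at the branch points of an algebraic curve.

Formal matrix integrals count discrete surfaces, and the powers of $1/N$ sort those surfaces by genus \cite{tH,BIPZ}. With two matrices the surfaces carry an Ising model \cite{Kaz}, and their generating functions obey the loop equations of \cite{St,E03}. For one matrix, the loop equations were solved by residues in \cite{E04}. The solution for two matrices in \cite{EO} comes in two forms, one with cubic vertices and one with vertices of higher valence. Its derivation treats the two-point function, the planar functions and the higher genera in turn, through several identities between sums over partitions. The location of the poles is attributed there to differentiation with respect to the potential.

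\medskip
The simplest earlier proof that we know, and the closest to ours, is due to Chekhov, Eynard and Orantin \cite{CEO}. They showed by interpolation that the master loop equation is a product over the sheets of the curve. From two coefficients of this product they obtained a local recursion for the one-point functions. The other functions are reached by applying the loop insertion operator to that recursion, which requires varying the curve. The two-point function is quoted from earlier work, and double points are discussed separately. The combinatorial treatment \cite{DOPS} relies on the same argument. The equivalence of the local recursion with one involving all the sheets is a further theorem \cite{BE}. In the one-cut case there is also a proof by deformation, starting from the recursion for weighted Hurwitz numbers \cite{BCCG}.

\medskip
We keep the product of \cite{EO,CEO} and the Cauchy formula of \cite{E04}, and dispense with the other steps. Taken all together, the loop equations say that a polynomial $P$ in $y$ is divisible by an operator $L_p=y-y(p)+O(\hbar)$. The operators belonging to different sheets commute. Counting degrees then gives the product for all correlation functions at once, and dividing out one factor shows that there are no unwanted poles. The curve is never varied. The Bergmann kernel appears as the first case of the induction, and neither double points nor multiple branch points need an argument of their own. The whole proof is in sections \ref{secprod} and \ref{secproof}.

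The operators $L_p$ are a rewriting of a splitting identity in \cite[\S2.3]{BE}, and their product resembles the Miura transformation of \cite{FL}. Residue formulas for multiple branch points go back to \cite{PF,BE}. Our contribution is the single induction and its division argument for the poles.

\medskip
One statement of \cite{EO} has to be amended. The recursion for the auxiliary functions of the cubic theory is false as printed, beginning with the functions that enter the planar five-point function. It becomes true if the sheet labels are required to increase along each waved line. We prove this version, and give a counterexample to the printed one.

\bigskip
\noindent{\bf Outline of the article:}
\begin{itemize}
\item Section 2 defines the model and the correlation functions.
\item Section 3 writes the loop equations as a single operator equation.
\item Section 4 collects the properties of the curve that are used.
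\item Section 5 proves the residue formula and derives the cubic rules.
\item Section 6 derives the rules with vertices of higher valence.
\item Section 7 recovers the local recursion and the 1-matrix model.
\item Appendix A checks that the formal model has the analytic properties listed in section 4, including convergence.
\end{itemize}

\section{Definitions and notations}

\subsection{The formal model with fixed filling fractions}

Let $V_1,V_2$ be polynomials of degrees $d_1+1,d_2+1\geq2$. We write $d=d_2$, and we call $-c$ the leading coefficient of $V_2'$. Suppose that the system $V_1'(\xi)=\eta$, $V_2'(\eta)=\xi$ has $d_1d_2$ distinct solutions $(\xi_a,\eta_a)$. The model is the perturbative expansion of the integral over $N\times N$ hermitian matrices
\begin{equation}
Z=\int dM_1\,dM_2\;e^{-\frac1\hbar\tr\left(V_1(M_1)+V_2(M_2)-M_1M_2\right)}
\end{equation}
around the extremum with $n_a$ eigenvalues at $(\xi_a,\eta_a)$. The filling fractions $\ep_a=\hbar n_a$ are fixed and not all zero. Their sum is $t=\hbar N$. The normalization $t=1$ of \cite{EO} is reached by rescaling $M_2$, $\hbar$ and the potentials.

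\subsection{Correlation functions}

Put
\[
G(x)=\frac1{x-M_1},\qquad H(y)=\frac{V_2'(y)-V_2'(M_2)}{y-M_2}.
\]
For a list $K=(x_1,\dots,x_k)$, let $\langle O;K\rangle$ be the joint cumulant of an observable $O$ with $\tr G(x_1),\dots,\tr G(x_k)$. The topological expansion is
\begin{equation}
\hbar\,\langle\tr G(x);K\rangle=\sum_{h\geq0}\hbar^{2h+k}\,\overline w^{(h)}_{k+1}(x,K).
\end{equation}
Let $Y=V_1'-\overline w_1^{(0)}$ and $w_2^{(0)}=\overline w_2^{(0)}+(x-x_1)^{-2}$. We set $w_1^{(0)}=0$, and $w^{(h)}_{k+1}=\overline w^{(h)}_{k+1}$ in all other cases. The series
\begin{equation}
w(x,K)=\sum_{h\geq0}\hbar^{2h+k}\,w^{(h)}_{k+1}(x,K)
\end{equation}
is $O(\hbar)$ and is symmetric in its $k+1$ arguments. The coefficient of $\hbar^n$ in a series $F$ is written $F^{[n]}$, and $n$ is called the order.

We need two more observables, both polynomial in $y$:
\begin{align}
u(x,y)&=x-V_2'(y)+\hbar\tr G(x)H(y),\\
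e(x,y)&=(V_1'(x)-y)(V_2'(y)-x)+t-\hbar\tr\,(V_1'(x)-V_1'(M_1))G(x)H(y).
\end{align}
The second is also polynomial in $x$. We define
\begin{align}
U(x,y;K)&=\langle u(x,y);K\rangle,\\
P(x,y;K)&=\langle e(x,y);K\rangle+\hbar\sum_{j=1}^k\frac{\partial}{\partial x_j}\,\frac{U(x_j,y;K\setminus x_j)}{x-x_j}.
\end{align}
For $n\geq1$, the polynomial $U^{[n]}$ has degree at most $d-1$ in $y$. The polynomial $P^{[n]}$ has degree at most $d$ in $y$, and it is rational in $x$ with finite poles only at the $x_j$.

\section{Loop equations}

\subsection{Derivation}

We recall the standard computation \cite{St,E03}. Let $f$ be a function of $M_1$. Integration by parts in $M_2$, in the direction $G(x)$, shows that $\tr G(x)V_2'(M_2)$ may be replaced by $x\tr G(x)-N$ in an average with $f$. Integration by parts in $M_1$, in the direction $G(x)H(y)$, then gives
\[
\big\langle(y-V_1'(x)+\hbar\tr G(x))\,u(x,y)\,f\big\rangle=\langle e(x,y)f\rangle-\hbar^2\langle Df\rangle ,
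\]
where $D$ is the derivative in that direction. By the resolvent identity,
\[
\hbar\,D\tr G(x_j)=\frac{u(x,y)}{(x-x_j)^2}-\frac{\partial}{\partial x_j}\frac{u(x_j,y)}{x-x_j}.
\]
Take $f=\exp\sum_js_j\tr G(x_j)$, divide by $\langle f\rangle$, and extract the coefficient of $s_1\cdots s_k$. Omitting the arguments $x,y$ of $U$ and $P$, we get
\begin{equation}\label{loop0}
(y-Y(x))\,U(K)+\hbar\,U(K\cup x)+\sum_{I\subset K}w(x,I)\,U(K\setminus I)=P(K).
\end{equation}

\subsection{Operator form}

A \emph{family} $F$ assigns to each finite list $K$ a series $F(K)$, symmetric in $K$. The family $\one$ has the value $1$ on the empty list and $0$ on all others. Define
\begin{equation}\label{defJ}
(J_zF)(K)=\hbar\,F(K\cup z)+\sum_{I\subset K}w(z,I)\,F(K\setminus I),\qquad L_z=y-y(z)+J_z .
\end{equation}
For the moment $z$ is a value of $x$ and $y(z)=Y(x)$. Later $z$ will be a point of the curve. Note that $(J_z\one)(K)=w(z,K)$. Equation \eqref{loop0} becomes
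\begin{equation}\label{loop}
\boxed{\,L_x\,U=P\,}
\end{equation}
If $F^{[0]}=f\one$ and $n\geq1$, the definition gives
\begin{equation}\label{div}
(L_zF)^{[n]}(K)=(y-y(z))\,F^{[n]}(K)+f\,w^{[n]}(z,K)+\Lambda ,
\end{equation}
where
\[
\Lambda=F^{[n-1]}(K\cup z)+\sum_{0<m<n}\ \sum_{I\subset K}w^{[m]}(z,I)\,F^{[n-m]}(K\setminus I)
\]
involves only orders below $n$. We read \eqref{div} as a Euclidean division in $y$. Setting $y=y(z)$ isolates $w^{[n]}$, and dividing by $y-y(z)$ then gives $F^{[n]}$.

\section{Leading order and algebraic geometry}\label{secgeom}

\subsection{The curve}

Let $E(x,y)=\langle e(x,y)\rangle^{[0]}=c\,y^{d+1}+\cdots$. At order zero, \eqref{loop} says that
\begin{equation}
E(x,Y(x))=0,\qquad U^{[0]}=\frac{E(x,y)}{y-Y(x)}\,\one .
\end{equation}
Let $\EE$ be the compact Riemann surface of $E=0$. The points with the same $x$ as $p$ are $p^0=p,p^1,\dots,p^d$. The branch points $a_s$ are the zeros of $dx$, and $E_y(p)$ stands for $\partial_yE(x(p),y(p))$.

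Let $\Omega$ be the Riemann sphere with a small closed disc removed around each $\xi_a$ such that $\ep_a\neq0$. The \emph{physical sheet} is the part of $\EE$ given by $y=Y(x)$, $x\in\Omega$. We use the following properties.

\begin{itemize}
\item[(A1)] The function $Y$ and all coefficients of $\overline w$, $U$ and $\langle e;K\rangle$ are holomorphic for finite $x,x_j\in\Omega$. In orders $n\geq1$, $\overline w=O(x^{-2})$ and $U=O(x^{-1})$ as $x\to\infty$.
\item[(A2)] In orders $n\geq1$, the integral of $\overline w\,dx$ around each removed disc is zero.
\item[(A3)] $E$ is irreducible. Circles in the physical sheet around all the removed discs but one are the $\mathcal A$-cycles of a canonical basis. The function $x$ has a simple pole $\infty_+$ in the physical sheet and one other pole $\infty_-$, of order $d$, where $y$ has a simple pole. If two distinct finite points have the same $(x,y)$, one of them is in the physical sheet.
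\item[(A4)] The differential $dx/E_y$ is holomorphic at the branch points.
\end{itemize}

Properties (A1)--(A3) hold in the perturbative regime that defines the formal model. They are proved in appendix A. Property (A4) is a non-criticality assumption. It follows from the assumption of \cite{EO} that $dx$ and $E_y$ have simple zeros at the branch points. It also holds at a branch point of any order where the plane curve is smooth, since $dx/E_y=-dy/E_x$.

\subsection{Differentials and the Cauchy formula}

On the curve we write $K=(p_1,\dots,p_k)$ and
\[
W^{(h)}_{k+1}(p,K)=w^{(h)}_{k+1}(p,K)\,dx(p)\,dx(p_1)\cdots dx(p_k).
\]
We use two classical objects \cite{Fay}. The Bergmann kernel $B(p,q)$ is the unique differential in $p$ with vanishing $\mathcal A$-periods whose only singularity is $dx(p)dx(q)/(x(p)-x(q))^2$ at $p=q$. It is symmetric and meromorphic on $\EE^2$. The differential $dS_{q,o}(p)$ has simple poles at $p=q$ and $p=o$, with residues $1$ and $-1$, and vanishing $\mathcal A$-periods. The base point $o$ is arbitrary.

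If a meromorphic differential $\omega$ has vanishing $\mathcal A$-periods and poles only at the branch points, then
\begin{equation}\label{cauchy}
\omega(p)=\sum_s\Res_{q\to a_s}dS_{q,o}(p)\,\omega(q).
\end{equation}
Indeed, the difference of the two sides is holomorphic and has vanishing $\mathcal A$-periods.

\section{Solution by residues and cubic graphs}

\subsection{Products over sheets}\label{secprod}

In any order in which $w$ has been continued to $\EE$, the definition \eqref{defJ} makes sense for points of $\EE$.

\begin{lemma}\label{lemprod}
For distinct points $z_1,\dots,z_r$,
\begin{equation}\label{part}
(J_{z_1}\cdots J_{z_r}\one)(K)=\sum_\pi\prod_{\beta\in\pi}\hbar^{m_\beta-1}\,w(\beta).
\end{equation}
The sum runs over the partitions $\pi$ of $\{z_1,\dots,z_r\}\cup K$ in which each block $\beta$ contains a number $m_\beta\geq1$ of the $z_i$.
\end{lemma}

\begin{proof}
Use induction on $r$. The partitions in which $z_1$ shares its block with another $z_i$ give the first term of $J_{z_1}$ in \eqref{defJ}. The other partitions give the second term.
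\end{proof}

It follows that
\begin{equation}
\Pi(z_1,\dots,z_r):=c\,L_{z_1}\cdots L_{z_r}\one
\end{equation}
is symmetric in the $z_i$. Since $w=O(\hbar)$, the coefficient $\Pi^{[n]}(K)$ involves only the values $w^{[n]}(z_i,K)$ and lower orders of $w$.

\subsection{The residue formula}\label{secproof}

As in \cite{EO}, we introduce the families
\begin{equation}\label{defR}
R^i(q)=\frac{U(q,y(q^i))}{E_y(q^i)},\qquad i=0,\dots,d .
\end{equation}
We write $R^{i,(h)}_k(q;K)$ for the coefficient of $\hbar^{2h+k}$ in $R^i(q)(K)$, multiplied by $dx(p_1)\cdots dx(p_k)$. For $i\neq0$, the family $R^i$ vanishes at order zero.

\begin{theorem}
Under {\rm(A1)--(A4)} the following statements hold.

\smallskip\noindent
{\rm(a)} $W_2^{(0)}=B$. For $2h+k\geq2$, the form $W^{(h)}_{k+1}$ continues to $\EE^{k+1}$ as a finite sum of products of meromorphic differentials in one variable, with poles only at the branch points.

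\smallskip\noindent
{\rm(b)} $U(p)=\Pi(p^1,\dots,p^d)$ and $P(x(p))=\Pi(p^0,\dots,p^d)$.

\smallskip\noindent
{\rm(c)} For $2h+k\geq2$,
\begin{equation}\label{res}
\boxed{\begin{aligned}
W^{(h)}_{k+1}(p,K)=\sum_{i=1}^d\sum_s\Res_{q\to a_s}dS_{q,o}(p)\Big[&R^{i,(h-1)}_{k+1}(q;q,K)\\
+\sum_{m=0}^h\sum_{I\subset K}&W^{(m)}_{|I|+1}(q,I)\,R^{i,(h-m)}_{k-|I|}(q;K\setminus I)\Big]
\end{aligned}}
\end{equation}
where terms of negative genus are zero.
\end{theorem}

\noindent\emph{Proof.}
Fix a small disc $\Delta$ in the finite part of the physical sheet, such that $x(\Delta)$ contains none of the values $x(a_s)$. We use induction on the order $n=2h+k$. Statement (b) is clear at order zero. Let $n\geq1$, assume the theorem in lower orders, and take the points of $K$ in $\Delta$.

\medskip\noindent{\bf Step 1: continuation.}
Apply \eqref{div} to $F=U$ and set $y=y(p)$. By \eqref{loop},
\[
E_y(p)\,w^{[n]}(p,K)=P^{[n]}(x(p),y(p);K)-\Lambda .
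\]
The right side is meromorphic in $p$ on all of $\EE$, by (a) and (b) in lower orders. This includes the term $U^{[n-1]}(K\cup p)$, because by \eqref{part} the family $\Pi(p^1,\dots,p^d)$ has no pole when a point of the list tends to a generic $p$. So $w^{[n]}(\cdot,K)$ continues to $\EE$, and $\Pi^{[n]}(K)$ is defined.

\medskip\noindent{\bf Step 2: the product.}
For $p$ in the physical sheet, apply \eqref{div} to $U$ and to $\Pi(p^1,\dots,p^d)$, and subtract. The two families agree below order $n$, so
\[
(y-y(p))\,\big(U-\Pi(p^1,\dots,p^d)\big)^{[n]}(K)=\big(P-\Pi(p^0,\dots,p^d)\big)^{[n]}(K).
\]
The right side is symmetric in the sheets, hence rational in $x$. It has degree at most $d$ in $y$ and vanishes at $y=Y(x)$. Since $E$ is irreducible of degree $d+1$, it is zero. This proves (b) at order $n$ for $K\subset\Delta$.

\medskip\noindent{\bf Step 3: the poles.}
We call a family depending on $x$ \emph{regular} at $x_0$ if its coefficients of order at most $n$ have no pole at $x_0$, for any list of points in $\Delta$.

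\begin{lemma}\label{lemdiv}
Let $z,z_1,\dots,z_r$ be different sheets near a finite value $x_0$, tending to points $b,b_1,\dots,b_r$ outside $\Delta$. Suppose that $b$ is not a branch point, that $y(b)\neq y(b_i)$ for all $i$, and that the monodromy around $x_0$ permutes the $z_i$. If $\Pi(z,z_1,\dots,z_r)$ is regular at $x_0$, then so are $w(z,\cdot)$ and $F=\Pi(z_1,\dots,z_r)$.
\end{lemma}

\begin{proof}
By symmetry, $F$ is single valued near $x_0$. We have $F^{[0]}=f\one$, where $f=c\prod_i(y-y(z_i))$ is holomorphic at $x_0$ and is nonzero at $(x_0,y(b))$. We use induction on the order $m\leq n$ in \eqref{div}.

First we check that $\Lambda$ has no pole at $x_0$. For its products this follows from the induction on $m$. For its first term, consider $F^{[m-1]}(K\cup q)$ as a function of $(x,q)$ near $(x_0,b)$. The point $b$ is neither a branch point nor one of the $b_i$. So by \eqref{part} and (a), the only possible singularity is a pole along $x=x_0$. The coefficients of its polar part are meromorphic in $(K,q)\in\EE^{k+1}$. They vanish on $\Delta^{k+1}$ by induction, hence everywhere. The function is therefore holomorphic, and we may put $q=z(x)$.

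Now \eqref{div} shows that $(y-y(z))F^{[m]}(K)+f\,w^{[m]}(z,K)$ has no pole at $x_0$. Setting $y=y(z)$ shows that $w^{[m]}(z,K)$ has none. Dividing by the monic polynomial $y-y(z)$ shows the same for $F^{[m]}(K)$.
\end{proof}

On the physical sheet, including $\infty_+$, the differential $w^{[n]}(p,K)\,dx(p)$ is holomorphic by (A1), apart from the double pole built into $w_2^{(0)}$. Let $b$ be any other finite point that is not a branch point, and let $x_0=x(b)$.
\begin{itemize}
\item If $x_0\notin\Omega$, apply Lemma \ref{lemdiv} to all the sheets. Their product is $P$, which is regular at $x_0$.
\item If $x_0\in\Omega$, apply it to the non-physical sheets. Their product is $U$, which is regular at $x_0$ by (A1).
\end{itemize}
In both cases (A3) gives $y(b)\neq y(b_i)$. So there is no pole at $b$.

It remains to consider $\infty_-$. Let $p\to\infty_+$, so that $p^1,\dots,p^d\to\infty_-$, and put $\zeta=|x|^{1/d}$. The values $y(p^1),\dots,y(p^d)$ and their differences are of exact order $\zeta$. The coefficient of $y^{d-1}$ in $U^{[n]}$ is $-c\,\overline w^{(h)}_{k+1}$, so (A1) gives $U^{[n]}(p,y(p^i);K)=O(\zeta^{-2})$ for $i\geq1$. Expand the product (b) at $y=y(p^i)$. A term with $r\geq2$ operators $J$ is $O(\zeta^{d-r}x^{-r})=O(\zeta^{-2})$, because each argument $p^l$ of a lower order $w$ contributes a factor $O(1/x)$. The only other term is
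\[
c\,w^{[n]}(p^i,K)\prod_{l\neq0,i}(y(p^i)-y(p^l)).
\]
Hence $w^{[n]}(p^i,K)=O(\zeta^{-d-1})$, which means that $w^{[n]}dx$ is holomorphic at $\infty_-$.

\medskip\noindent{\bf Step 4: the residues.}
The polynomial $U$ has degree $d$ in $y$ and leading coefficient $c\one$, so Lagrange interpolation gives $\sum_{i=0}^dR^i=\one$. At $y=y(q)$, the loop equation reads $J_qR^0=P/E_y$. Therefore
\begin{equation}\label{polar}
w(q,K)=\frac{P(x(q),y(q);K)}{E_y(q)}+\sum_{i=1}^d\big(J_qR^i(q)\big)(K).
\end{equation}
After multiplication by $dx(q)$, the first term is holomorphic at the branch points, by (A4) and the choice of $\Delta$. The second term is $O(\hbar^2)$.

For $n=1$, it follows that $W_2^{(0)}$ has no pole except its double pole. Its $\mathcal A$-periods vanish by (A2), so it equals $B$. For $n\geq2$, step 3 and (A2) allow us to use \eqref{cauchy}. Substituting \eqref{polar} gives \eqref{res}.

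\medskip\noindent{\bf Step 5: the other variables.}
Let $n\geq2$. At order $n$, the second term of \eqref{polar} involves only lower orders, so it bounds the orders of the poles independently of $K\subset\Delta$. Thus $W^{(h)}_{k+1}(\cdot,K)$ lies in a fixed finite-dimensional space of differentials with poles only at the branch points. Choose a basis $\omega_\alpha$ of this space dual to evaluation at suitable points $r_\alpha\in\Delta$. Then
\[
w^{[n]}(p,K)\,dx(p)=\sum_\alpha\omega_\alpha(p)\,w^{[n]}(r_\alpha,K).
\]
By symmetry, this expansion can be applied to each variable in turn, which proves (a). Statements (b) and (c) now extend from $K\subset\Delta$ to all $K$ by analytic continuation. The induction is complete.\hfill$\square$

\subsection{The cubic rules}

Write $y_i=y(q^i)$. For $i\in\{1,\dots,d\}$ and $l\in\{0,\dots,d\}\setminus\{i\}$, put
\[
R^{i,l}=\frac1{y_i-y_l}\prod_{m>l,\ m\neq i}\Big(1+\frac{J_{q^m}}{y_i-y_m}\Big)\,J_{q^i}\one .
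\]
By (b) and \eqref{defR}, we have $R^i=R^{i,0}$. Sorting the terms of the product by their smallest index $m$ gives
\begin{equation}\label{cubic}
\boxed{\,(y_i-y_l)\,R^{i,l}=J_{q^i}\one+\sum_{m>l,\ m\neq i}J_{q^m}R^{i,m}\,}
\end{equation}
Equations \eqref{res} and \eqref{cubic} form a closed recursion. Iterate it until only Bergmann kernels remain, and draw each term as follows.
\begin{itemize}
\item An operator $J$ acting on an $R$ is a trivalent vertex. It emits a waved line, which carries the $R$, and a plain line.
\item The plain line carries the factor $W$ from the second term of \eqref{defJ}. For the first term of \eqref{defJ}, it is a propagator $B$ that ends at a descendant vertex and closes a loop.
\item A vertex coming from \eqref{res} carries $\sum_s\Res_{q\to a_s}$ and an incoming arrow $dS_{q,o}$. A vertex coming from \eqref{cubic} carries $1/((y_i-y_l)\,dx(q))$.
\item The term $J_{q^i}\one$ is a 2-valent vertex, with the same factor, which ends the waved line.
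\item Along a waved line with label $i$, the sheets $m$ belong to $\{1,\dots,d\}\setminus\{i\}$ and increase strictly.
\end{itemize}
Then $W^{(h)}_{k+1}$ is the sum of these graphs with one root, $k$ leaves and $h$ loops. Each has $2h+k-1$ trivalent vertices, and the residues are taken from the leaves towards the root.

\subsection{Comparison with the original rules}

Formula \eqref{res} is the recursion of \cite[\S5.2.1]{EO}. The recursion for $R$ in \cite[\S\S5.1.2, 5.2.2]{EO} is \eqref{cubic} with $m>l$ replaced by $m\neq l$, where $m$ may also be $0$. The two versions agree on terms with at most two operators $J$. They therefore give the same $W^{(h)}_{k+1}$ for $2h+k\leq3$.

Beyond that range the printed version fails. Take $d=2$, $h=0$ and $k=3$. Iterating it adds to the true $R^{1,(0)}_3(q;K)$ the term
\[
\frac{\sum_{\sigma\in S_3}B(q,p_{\sigma(1)})\,B(q^1,p_{\sigma(2)})\,B(q^2,p_{\sigma(3)})}{(y_1-y_0)^2\,(y_1-y_2)\,dx(q)^3}.
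\]
This term has a double pole at $q=p_1$. But $R^1(q)=U(q,y_1)/E_y(q^1)$ has no such pole, since $U$ is holomorphic on the physical sheet. The discrepancy comes from the proof of the theorem in \cite[\S5.1.2]{EO}, where partitions with a marked block are counted as unmarked partitions. The product formula and the non cubic theory do not depend on that identity.

\section{The effective theory with higher vertices}

\subsection{Rules for any genus}

By (b),
\[
\sum_{i=1}^dR^i=\one-R^0=\one-\prod_{i=1}^d\Big(1+\frac{J_{q^i}}{y_0-y_i}\Big)\one .
\]
Expand the product, substitute it in \eqref{res}, and apply Lemma \ref{lemprod}. For $2h+k\geq2$ this gives
\begin{equation}\label{eff}
\boxed{\,W^{(h)}_{k+1}(p,K)=-\sum_s\Res_{q\to a_s}dS_{q,o}(p)\sum_{\emptyset\neq S\subset\{1,\dots,d\}}
\frac{\sum_{\pi,\,(h_\beta)}\prod_{\beta\in\pi}W^{(h_\beta)}_{|\beta|}(\beta)}{\prod_{i\in S}\big[(y(q)-y(q^i))\,dx(q)\big]}\,}
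\end{equation}
Here $\pi$ runs over the partitions of $\{q\}\cup\{q^i:i\in S\}\cup K$ in which each block $\beta$ contains $m_\beta\geq1$ points outside $K$. The genera satisfy $\sum_\beta(h_\beta+m_\beta-1)=h$, and we recall that $W_1^{(0)}=0$.

This is the effective theory of \cite[\S6]{EO}. A term of \eqref{eff} is a vertex of valence $|S|+2$, with an incoming arrow $dS_{q,o}$, a marked leg at $q$, and one leg on each sheet of $S$. Because we sum over sets of sheets and over set partitions, no symmetry factors occur.

\subsection{Examples}

At order two, both sets of rules give
\begin{align*}
W_3^{(0)}(p,p_1,p_2)&=\sum_{s}\sum_{i=1}^d\Res_{q\to a_s}dS_{q,o}(p)\,\frac{B(q,p_1)B(q^i,p_2)+B(q,p_2)B(q^i,p_1)}{(y(q^i)-y(q))\,dx(q)},\\
W_1^{(1)}(p)&=\sum_{s}\sum_{i=1}^d\Res_{q\to a_s}dS_{q,o}(p)\,\frac{B(q,q^i)}{(y(q^i)-y(q))\,dx(q)},
\end{align*}
in agreement with \cite[\S6.3]{EO}.

\section{Simple branch points and the gaussian case}

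The local recursion of \cite{CEO} also follows from Lemma \ref{lemdiv}. Suppose that the branch points are simple and that the values $x(a_s)$ are distinct. For $q$ near $a_s$, let $\bar q$ be the other point near $a_s$ with the same $x$.

Start from $P$ or $U$ as in step 3, and divide out the unramified sheets one at a time. What remains is $\Pi(q,\bar q)$, which is therefore regular at $x(a_s)$. Its value at $y=y(q)$ is
\[
c\,\big[(y(q)-y(\bar q))\,w(q,K)+(J_qJ_{\bar q}\one)(K)\big].
\]
The differential $dx/(y(q)-y(\bar q))$ is holomorphic by (A4). So for $2h+k\geq2$, formula \eqref{cauchy} gives
\begin{equation}\label{local}
\begin{aligned}
W^{(h)}_{k+1}(p,K)=\sum_s\Res_{q\to a_s}\frac{dS_{q,o}(p)}{(y(\bar q)-y(q))\,dx(q)}\Big[&W^{(h-1)}_{k+2}(q,\bar q,K)\\
+\sum_{m=0}^h\sum_{I\subset K}&W^{(m)}_{|I|+1}(q,I)\,W^{(h-m)}_{k-|I|+1}(\bar q,K\setminus I)\Big].
\end{aligned}
\end{equation}

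When $V_2$ is gaussian there are only two sheets. The sum in \eqref{cubic} is then empty, and \eqref{res}, \eqref{eff} and \eqref{local} coincide. They give the 1-matrix recursion of \cite{E04}.

\section{Conclusion}

The residue formula follows from the equation $L_pU=P$ and the symmetry of products of the operators $L_p$. A degree count factorizes $P$, and division by one factor confines the poles to the branch points. The cubic and non cubic rules are two ways of expanding the same product.

The master loop equation of the chain of matrices has the same form \cite{EPF}. It would be natural to try the argument there. The points at infinity and the double points of that curve would have to be examined, and we have not done so.

\appendix
\section{Analytic properties of the formal model}

We prove (A1)--(A3) for small $\ep=(\ep_a)$. From the definition of the model \cite[\S2.1]{EO}, \cite[\S2.3]{CEO}, \cite{BDE} we take the following facts.
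\begin{itemize}
\item Each order in $\hbar$ of the correlation functions is a formal power series in $\ep$, and $\hbar\langle\tr O\rangle^{[0]}$ vanishes at $\ep=0$ for every single trace observable $\tr O$ used above.
\item The coefficients of these series are rational in $x$ and the $x_j$, with finite poles only at the $\xi_a$. The poles at $\xi_a$ disappear when $\ep_a$ is set to zero.
\item The residue of $\hbar\tr G(x)\,dx$ at $\xi_a$ is the constant $\ep_a$.
\end{itemize}
The last fact gives (A2) term by term. The bounds at infinity in (A1) follow term by term from $G(x)=x^{-1}+O(x^{-2})$. It remains to prove convergence and to describe the curve.

\medskip\noindent{\bf Convergence at order zero.}
Put $\Phi(x)=V_2'(V_1'(x))-x$. Its roots are the $\xi_a$, and they are simple. Let $\Omega_0$ be the sphere minus small disjoint discs $D_a$ around all of them. Let $\mathcal P$ be the space of polynomials of degree less than $d_1$ in $x$ and less than $d_2$ in $y$. Then
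\[
E=(V_1'(x)-y)(V_2'(y)-x)-Q,
\]
where $Q$ is a formal series in $\ep$ with values in $\mathcal P$ and no constant term.

For a small element $Q\in\mathcal P$, apply the implicit function theorem to $E/\Phi$, in the unknown $y-V_1'(x)$, on the compact set $\overline\Omega_0$. It gives a simple root $Y$ of $E$, with
\[
V_1'(x)-Y(x)=\frac{Q(x,V_1'(x))}{\Phi(x)}+O(\|Q\|^2)
\]
holomorphic on $\overline\Omega_0$ and zero at infinity. The linear map
\begin{equation}\label{iso}
Q\longmapsto\Big(\Res_{x\to\xi_a}\frac{Q(x,V_1'(x))}{\Phi(x)}\,dx\Big)_a
\end{equation}
from $\mathcal P$ to $\mathbb C^{d_1d_2}$ is bijective. Indeed, the polynomials $x^iV_1'(x)^j$ with $i<d_1$ and $j<d_2$ have the distinct degrees $0,\dots,d_1d_2-1$. By the inverse function theorem, the conditions $\oint_{\partial D_a}(V_1'-Y)\,dx=2\pi i\,\ep_a$ have a unique formal solution $Q(\ep)$, and it converges.

\medskip\noindent{\bf Convergence at higher orders.}
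At order $n\geq1$ and $y=Y(x)$, the loop equation reads
\[
E_y(x,Y)\,\overline w^{(h)}_{k+1}(x,K)=Q_n(x,Y;K)+\text{terms of lower order},
\]
with $Q_n=\langle e;K\rangle^{[n]}$ taking values in $\mathcal P$. The terms with denominators $x-x_j$ combine into derivatives of divided differences, so they are holomorphic on $\Omega_0$.

The vanishing of the $d_1d_2$ integrals around the $D_a$ is a linear system for $Q_n$. Its matrix is convergent and independent of $n$. At $\ep=0$ it is a nonzero multiple of \eqref{iso}, because there $E_y(x,Y)=-\Phi(x)$. By induction, $Q_n$ and $\overline w^{(h)}_{k+1}$ converge on $\Omega_0$, for $\ep$ in a polydisc independent of $n$. So does $U^{[n]}$, by \eqref{div}. If $\ep_a=0$, the terms of these series have no pole in $D_a$, and the maximum principle extends the convergence over $D_a$. This proves (A1) and (A2).

\medskip\noindent{\bf The curve.}
At $\ep=0$ the curve is the union of the graphs $y=V_1'(x)$ and $x=V_2'(y)$, which cross transversally at the points $(\xi_a,\eta_a)$. Away from these points, the first graph deforms to $y=Y(x)$. By the same argument with $x$ and $y$ exchanged, the second deforms to a graph $x=V_2'(y)+O(1/y)$. This gives the two poles of $x$ described in (A3).

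Near $(\xi_a,\eta_a)$, the Morse lemma with parameters puts $E$ in the form $\alpha\beta-\kappa_a(\ep)$. We choose $D_a$ small enough for the first graph over $D_a$ to lie in this chart. Counting the roots in $y$ shows that these pieces exhaust the curve.

If $\kappa_a\neq0$, the local piece is a smooth tube whose waist is the circle over $\partial D_a$. If $\kappa_a=0$, it is a node. One of its branches then continues $Y$ holomorphically over $D_a$, which forces $\ep_a=0$. Conversely, if $\ep_a=0$, then $Y$ is holomorphic on $D_a$. The waist then bounds a disc in the local piece, so $\kappa_a=0$.

Thus $\EE$ consists of two spheres joined by one tube for each nonzero $\ep_a$. It is connected, so $E$ is irreducible, and all the waists but one form a system of $\mathcal A$-cycles. The only singular points of the affine curve are the nodes with $\ep_a=0$, and each has a branch in the physical sheet. This proves (A3).

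\end{document}
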